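\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Roman{fact}}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Part of the One Hundred and Twelve Point Three Degree Theorem,\\ Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Periodic billiard paths were found in acute triangles by Fagnano in 1775, in rational polygons by Masur \cite{masur} in 1986, and in right triangles by Holt \cite{holt} in 1993. With the help of a computer, Schwartz \cite{schwartz} reached all triangles with angles at most 100 degrees. Tokarsky, Garber, Marinov and Moore \cite{TGMM} raised the bound to 112.3 degrees, using more than 150,000 types of path. In 2026 Forni \cite{forni} posted a proof for all polygons, which is discussed in Section 4 and is not used here.

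My aim was a simpler proof of the whole 112.3 degree theorem. \textbf{I have not achieved this.} This paper proves the following part of it, by hand and without quoting any of the theorems above except Fagnano's.

\begin{thm}
A triangle with angles $x\le y\le z\le112.3$ degrees has a periodic billiard path in each of these cases:
\begin{enumerate}
\item[(a)] $z\le 90$;
\item[(b)] $y\ge 67.5$;
\item[(c)] $y\le45$, and either $x\le30$ or $z\le111.4$;
\item[(d)] $x,y,z$ are linearly dependent over the rationals.
\end{enumerate}
Cases (b) and (d) hold with no bound on $z$.
\end{thm}

\section{The Map of Triangles}

Angles are in degrees, and $e^{it}$ means $\cos t+i\sin t$. The triangle $ABC$ has angles $x,y,z$ at $A,B,C$. We put $A=0$, $B=1$ and $C$ in the upper half plane, and write $a=|BC|$ and $b=|AC|=\sin y/\sin(x+y)$. A \textbf{billiard path} obeys the law of reflection and never meets a vertex.

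Call the triangle \textbf{dependent} if it satisfies (d), that is, if $mx+ny$ is a multiple of 180 for some integers $(m,n)\ne(0,0)$. In the $(x,y)$ plane the dependent triangles form a dense countable union of lines. They include all rational, right and isosceles triangles. The triangles that \cite{TGMM} adds to \cite{schwartz} form the band $67.7\le x+y<80$, $x\le y$. Cases (b) and (c) cover about 38 percent of its area.

\section{Towers of Mirror Images}

Following \cite{TGMM}, a \textbf{tower} is a chain $T_1,\dots,T_N$ of copies of $ABC$ in which $T_{j+1}$ is the mirror image of $T_j$ in a side $e_j$. We also choose a first side $e_0$ of $T_1$ and a last side $e_N$ of $T_N$, and require $e_{j-1}\ne e_j$ throughout. A line that crosses every $e_j$ at an interior point runs through the triangles in order, and folding it back gives a billiard path. There are two standard ways to close such a path.

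\begin{fact}\label{perp}
A path that meets the boundary perpendicularly at two different times is periodic, because it retraces itself after each of them.
\end{fact}

\begin{fact}\label{glide}
Suppose $N$ is odd and $e_0,e_N$ are copies of the same side. The product $g$ of the reflections in $e_1,\dots,e_N$ reverses orientation and carries $e_0$ to $e_N$. So $g$ is a glide reflection, and its axis contains the midpoint of $p$ and $g(p)$ for every $p$. If the axis crosses every $e_j$ at an interior point, it folds to a periodic path, because $g$ acts on it by a translation.
\end{fact}

Our towers come from the \textbf{fans} obtained by reflecting $ABC$ repeatedly around $A$ and around $B$. Their outer vertices are
\[
P_j=r_je^{ijx},\qquad Q_j=1-r'_je^{-ijy}\qquad(j\ge0),
\]
where $r_j=r_j'=1$ for even $j$, and $r_j=b$, $r'_j=a$ for odd $j$. In particular $P_1=Q_1=C$.

\section{Previous Results on Periodic Paths}

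\noindent 1. Odd paths like those of Section 5 go back to Vorobets, Galperin and Stepin \cite{VGS} and to Halbeisen and Hungerb\"uhler \cite{HH}. The two used here have codes 1\,3\,3 and 1\,3\,5 in the notation of \cite{TGMM}.

\medskip\noindent 2. The paths of Section 6 are the two infinite patterns of \cite{TGMM}, and the idea of passing twice through one point of $BC$ is theirs. Only the verification is different.

\medskip\noindent 3. Almost every perpendicular path is periodic in a rational polygon \cite{bosh,VGS} and in a right triangle \cite{CHK}. Troubetzkoy \cite{troub} proved that in ergodic polygons of rank one almost all trajectories return parallel to themselves, and he applied this to periodic paths. A 2026 preprint of OpenAI \cite{openai} proves that every triangle with an irrational angle is ergodic. Case (d) should be regarded as the combination of these last two results, and Sections 7 and 8 give a direct proof of it. The method of Section 7 is that of \cite{openai}, rearranged to take one limit instead of two. Its Fourier identities go back to Guillemin and Kazhdan \cite{GK}, and \cite{openai} credits their use on flat surfaces to Forni and Moll.

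\medskip\noindent 4. The theorem stated in \cite{forni} contains the whole 112.3 degree theorem, but I could not verify its proof. The first lemma on the cut locus there deduces from local convexity that a small ball touches each boundary component at most once. I do not see why the ball cannot reach the same component along two non-homotopic paths.

\section{The Orthic Pattern}

In this section $z$ is the largest angle, so $a,b\le1$.

\begin{prop}\label{orthic}
Let $k,l$ be positive integers, and put $\alpha=kx$, $\beta=ly$. If $\alpha,\beta<90<\alpha+\beta$ and
\begin{equation}\label{test}
\sin y\,\sin(\beta-\alpha+x)>\sin(x+y)\cos\alpha\,\sin\beta,
\end{equation}
then the triangle has a periodic path.
\end{prop}

\begin{proof}
Take the tower with sides $AP_{2k},\dots,AP_1,BQ_1,\dots,BQ_{2l}$. It has $2k+2l-1$ triangles, and its glide reflection sends $A$ to $Q_{2l}$ and $P_{2k}$ to $B$. Put
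\[
\lambda(p)=\operatorname{Im}\bigl(e^{i(\beta-\alpha)}p\bigr)-\cos\alpha\sin\beta .
\]
Then $\lambda(A)=-\cos\alpha\sin\beta<0$, $\lambda(B)=-\sin\alpha\cos\beta<0$, and
\[
\lambda(P_j)=r_j\sin(\beta+jx-\alpha)+\lambda(A),\qquad
\lambda(Q_j)=r'_j\sin(\alpha+jy-\beta)+\lambda(B).
\]
This gives $\lambda(Q_{2l})=-\lambda(A)$ and $\lambda(P_{2k})=-\lambda(B)$. So $\lambda$ vanishes at the midpoints of $AQ_{2l}$ and $BP_{2k}$. These are distinct because $\alpha+\beta\ne90$, so the axis is the line $\lambda=0$.

Inequality \eqref{test} says that $\lambda(C)>0$. For $1\le j\le2k-1$ we have $|jx-\alpha|\le\alpha-x$. Since $\beta<90$, it follows that
\[
\sin(\beta+jx-\alpha)\ge\sin(\beta+x-\alpha)>0 .
\]
Also $r_j\ge r_1$, so $\lambda(P_j)\ge\lambda(C)>0$. In the same way $\lambda(Q_j)\ge\lambda(C)$ for $1\le j\le 2l-1$. The axis therefore separates the ends of every side of the tower, and Fact \ref{glide} applies.
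\end{proof}

\begin{prop}\label{low}
Let $x\le y<45$ and $s=x+y$. There is a periodic path if $s\ge68.6$, and also if $s\ge67.5$ and $x<30$.
\end{prop}

\begin{proof}
Put $d=y-x$, so that $0\le d<90-s$.

Suppose first that $s\ge68.6$, and take $k=l=2$. With $c=\cos s$, twice the difference of the two sides of \eqref{test} equals
\[
\cos d-c\cos2d-2c\sin^2s=h(\cos d),\qquad\text{where } h(q)=q-2cq^2-c+2c^3 .
\]
The function $h$ is concave and $\sin s<\cos d\le1$, so it suffices to check the two ends. We have $h(1)=(1-c)(1-2c-2c^2)>0$, because $c<0.365<(\sqrt3-1)/2$. We have $h(\sin s)=\sin s-\sin(270-3s)>0$, because $0<270-3s<s<90$.

Now suppose that $s\ge67.5$ and $x<30$. Then $x>22.5$. Take $k=3$, $l=2$ and put $t=90-3x$, so that \eqref{test} reads $\sin2d>2\cos y\sin s\sin t$. Since $s+x>90$, we have $0<t<d<22.5<y$. Hence
\[
\sin 2d>2\cos t\sin t>2\cos y\sin s\sin t .\qedhere
\]
\end{proof}

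\section{The Infinite Pattern}

In this section $z>90$ and $u=90-y$, so $x<u$. Polar angles are measured at $A$. The side from $B$ to $C$ has direction $90+u$.

\begin{fact}\label{chord}
Let $W$ be an interior point of $BC$ with polar angle $\theta$, and let $u<\psi<90$. The half line leaving $W$ in direction $90+\psi$ crosses $AP_j$ at an interior point whenever $x\le jx\le2\psi-x$.
\end{fact}

\begin{proof}
Its point with polar angle $t\in[\theta,\psi+90)$ lies at distance
\[
R_\psi(t)=|W|\cos(\psi-\theta)/\cos(\psi-t)
\]
from $A$. The value $R_\psi(x)=|W|\bigl(\cos(x-\theta)-\sin(x-\theta)\tan(\psi-x)\bigr)$ is strictly decreasing in $\psi$, and $R_u(x)=b$. So for $|t-\psi|\le\psi-x$ we get $R_\psi(t)\le R_\psi(x)<b$. Finally $b\le|AP_j|$.
\end{proof}

\begin{prop}\label{thin}
An obtuse triangle with $z>90$ and $y\ge67.5$ has a periodic path.
\end{prop}

\begin{proof}
A ball that leaves $AB$ perpendicularly can hit any interior point $W$ of $BC$, and it then leaves $W$ in direction $90+2u$. If $2u=mx$ for an integer $m$, then by Fact \ref{chord} it goes on to cross $AP_m$ perpendicularly, and Fact \ref{perp} applies.

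Otherwise write $2u=mx+\theta$ with $m$ an integer and $0<\theta<x$, and choose $W$ to have polar angle $\theta$. By Fact \ref{chord} the ball crosses $AP_1,\dots,AP_{2m-1}$. It also crosses $AP_{2m}$, because $R_{2u}(2mx)\le|W|<1$. Since $2mx+\theta=4u-\theta$, we have $R_{2u}(2mx+\theta)=|W|$. So the next hit is at $e^{2imx}W$, on the copy of $BC$ rotated through $2mx$.

In the original triangle, then, the ball is back at $W$ with direction $90+2u-2mx$. It leaves in direction $90+2mx$. Now $2mx=4u-2\theta$ lies strictly between $u$ and $90$, because $\theta<u\le22.5$. By Fact \ref{chord} the ball crosses $AP_1,\dots,AP_{2m}$, the last of them perpendicularly. Fact \ref{perp} finishes the proof.
\end{proof}

\section{The Current of an Invariant Function}

From here on the angles are arbitrary and need not be ordered. The triangle and its mirror image in $AB$ form a \textbf{kite}. Glue the two copies of $AC$, glue the two copies of $BC$, and delete the three vertices. The result is an oriented flat surface $S$ whose geodesics fold to billiard paths. Let $r$ be the distance to the deleted points, so that $\{r\le t\}$ has area $O(t^2)$.

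Let $M$ be the unit tangent bundle of $S$, with coordinates $(p,\theta)$ in each flat chart and with Liouville measure. The geodesic flow $\Phi_t$ preserves this measure and is defined for all time almost everywhere. The vector fields
\[
X=\cos\theta\,\partial_1+\sin\theta\,\partial_2,\qquad Y=-\sin\theta\,\partial_1+\cos\theta\,\partial_2
\]
are globally defined, commute and preserve volume, and $X$ generates $\Phi_t$.

A function $v\in L^2(M)$ is the orthogonal sum of its \textbf{modes} $v_j$, which have the form $c_j(p)e^{ij\theta}$ in each chart. The operator $D=X-iY=e^{i\theta}(\partial_1-i\partial_2)$ raises modes by one, and $\bar D=X+iY$ lowers them by one. All norms below are $L^2$ norms.

\subsection{Smoothing}

Fix a smooth radial probability density $\rho$ supported in the unit disc. On $M_\varepsilon=\{r>\varepsilon\}$ define
\[
K_\varepsilon v=\int\rho(\xi)\;v\circ\exp\bigl(\varepsilon(\xi_1X+\xi_2Y)\bigr)\,d\xi .
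\]
Locally this is convolution in $p$ with a radial kernel. So $K_\varepsilon$ commutes with $X$, with $Y$ and with taking modes, and the modes of $K_\varepsilon v$ are smooth. The maps under the integral are injective and preserve measure. Hence, with norms taken over $M_\varepsilon$,
\begin{equation}\label{sm1}
\|K_\varepsilon v\|\le\|v\|,\qquad \|XK_\varepsilon v\|+\|YK_\varepsilon v\|=O(\|v\|/\varepsilon).
\end{equation}
For each fixed $v\in L^2(M)$, as $\varepsilon\to0$,
\begin{equation}\label{sm2}
\|K_\varepsilon v-v\|\to0,\qquad\varepsilon\|YK_\varepsilon v\|\to0 .
\end{equation}
This is clear for smooth $v$ of compact support, and it follows for all $v$ from \eqref{sm1} by density.

\subsection{The Energy Inequality}

\begin{fact}\label{energy}
Let $v,w$ be functions on $M_\varepsilon$ with smooth modes and with $Xv,Yv,Xw,Yw\in L^2$. Suppose $w=0$ where $r\le2\varepsilon$. Then $\langle Dv_1,Dw_1\rangle=\langle\bar Dv_1,\bar Dw_1\rangle$, and this number $E(v,w)$ satisfies
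\[
|E(v,w)|\le2\|Xv\|\,\|Yw\|+2\|Yv\|\,\|Xw\| .
\]
\end{fact}

\begin{proof}
Put $E_j=\langle Dv_j,Dw_j\rangle$. The formal adjoint of $D$ is $-\bar D$, the two operators commute, and $w_j$ has compact support. Integrating by parts gives $E_j=\langle\bar Dv_j,\bar Dw_j\rangle$. Therefore
\[
2(E_j-E_{j+2})=\langle Dv_j+\bar Dv_{j+2},\,Dw_j-\bar Dw_{j+2}\rangle+\langle Dv_j-\bar Dv_{j+2},\,Dw_j+\bar Dw_{j+2}\rangle .
\]
Here $Dv_j+\bar Dv_{j+2}=2(Xv)_{j+1}$ and $Dv_j-\bar Dv_{j+2}=-2i(Yv)_{j+1}$, and likewise for $w$. Also $E_j\to0$, because $Dv,Dw\in L^2$. Sum over $j=1,3,5,\dots$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Current Vanishes}

\begin{prop}\label{current}
If $f$ is a bounded real function on $M$ with $Xf=0$ in the sense of distributions, then $f_1=f_{-1}=0$.
\end{prop}

\begin{proof}
First, $f\circ\Phi_t=f$ almost everywhere. Indeed, the vectors whose orbits exist on $[0,t]$ form an open set of full measure. For a test function $\varphi$ supported there, $\int f\cdot(\varphi\circ\Phi_{-t'})$ has zero derivative for $t'\in[0,t]$.

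Put
\[
F=K_\varepsilon f,\qquad \eta=\max(\varepsilon,\varepsilon\|YF\|),\qquad T=\eta/\varepsilon .
\]
Then $XF=0$, and $\eta\to0$ by \eqref{sm2}. For $\zeta\in M$ define the cutoff
\[
\chi(\zeta)=\min\Bigl(1,\ \tfrac1T\inf\{|t|:r(\Phi_t\zeta)\le3\varepsilon\}\Bigr).
\]
If $\chi(\zeta)<1$, then $r(\Phi_t\zeta)\le4\varepsilon$ for one of the $O(T/\varepsilon)$ multiples $t$ of $\varepsilon$ with $|t|\le T+\varepsilon$. So $\{\chi<1\}$ has measure $O(T\varepsilon)=O(\eta)$. Since $|\chi\circ\Phi_t-\chi|\le|t|/T$ and $f$ is invariant,
\[
\|(\chi f)\circ\Phi_t-\chi f\|=O(|t|\sqrt\eta/T).
\]
Letting $t\to0$ gives $\|X(\chi f)\|=O(\varepsilon/\sqrt\eta)$.

Let $w=K_\varepsilon(\chi f)=F-K_\varepsilon((1-\chi)f)$. It vanishes where $r\le2\varepsilon$, and we extend it by zero to $M$. By \eqref{sm1} and \eqref{sm2},
\[
\|w-f\|\to0,\qquad\|Xw\|=O(\varepsilon/\sqrt\eta),\qquad\|Yw\|=O(\sqrt\eta/\varepsilon).
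\]
Now apply Fact \ref{energy} twice:
\[
E(w,w)=O(1),\qquad |E(F,w)|\le2\|YF\|\,\|Xw\|=O(\sqrt\eta).
\]
The first estimate says that $Dw_1$ is bounded in $L^2$. Since $w_1\to f_1$, it follows that $Df_1\in L^2$ and that $Dw_1\to Df_1$ weakly. By \eqref{sm2}, $DF_1=K_\varepsilon Df_1$ tends to $Df_1$ in norm. So the second estimate gives
\[
\|Df_1\|^2=\lim E(F,w)=0 .
\]
The same argument gives $\bar Df_1=0$.

Thus $f_1=ce^{i\theta}$ in each connected chart, with $c$ constant. Continuing once around $A$ multiplies $c$ by $e^{\pm2ix}\ne1$, so $f_1=0$. As $f$ is real, $f_{-1}=\overline{f_1}=0$.
\end{proof}

\section{Dependent Triangles}

\begin{prop}\label{dep}
In a dependent triangle, the path leaving a side perpendicularly is periodic for almost every starting point.
\end{prop}

\begin{proof}
Label the side $AB$. Let $G$ be the subgroup of $\mathbb R/360\mathbb Z$ generated by $2x$ and $2y$. Let $Z\subset M$ consist of the vectors whose direction in the kite lies in $90+G$. This is a flat surface that covers $S$ with deck group $G$ and is invariant under the flow. It contains one copy of the kite, a \textbf{sheet}, for each $g\in G$. Let $I\subset Z$ be the open side $AB$ with direction $90$.

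Only countably many orbits from $I$ meet a vertex, since each unfolded vertex is hit by at most one of them. An orbit that returns to $I$ is periodic by Fact \ref{perp}. Let $V\subset I$ be the set of points whose orbits do neither, and suppose that its length $|V|$ is positive. The map $(p,t)\mapsto\Phi_tp$ is injective on $V\times[0,\infty)$ and preserves area. Hence
\begin{equation}\label{wander}
\int_V\int_0^\infty\varphi(\Phi_tp)\,dt\,dp\le\int_Z\varphi\qquad\text{for all measurable }\varphi\ge0 .
\end{equation}
If $G$ is finite, $\varphi=1$ gives a contradiction. Otherwise, because the triangle is dependent, there is a surjective homomorphism $\nu:G\to\mathbb Z$ with finite kernel.

\medskip\noindent\emph{A height function.}
Choose a smooth closed one-form $\omega$ on $S$ whose integral around each loop is $\nu$ of the rotation produced by parallel transport around that loop. After subtracting an exact form, $\omega$ is a constant multiple of the angular form near each vertex. So $|\omega|=O(1/r)$, which is integrable. On $Z$ we have $\omega=dH$, where $H-\nu(g)$ is bounded on the sheet $g$, uniformly in $g$. Consequently
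\begin{equation}\label{slab}
\int_{\{|H|\le N\}}(1+|\omega|)=O(N)\qquad(N\ge1).
\end{equation}
By \eqref{wander} and \eqref{slab}, along almost every orbit from $V$ the function $H$ spends finite time, and has finite total variation, inside each interval $[-N,N]$. So it tends to $+\infty$ or to $-\infty$. After shrinking $V$, and changing the sign of $\nu$ if necessary, we may assume that $|V|>0$ and that $H\to+\infty$ on every orbit from $V$.

\medskip\noindent\emph{Averaging the escaping orbits.}
Fix a smooth $\psi\ge0$ with support in $(1,2)$ and integral 1. Define measures $\mu_N$ on $M$ by
\[
\int\varphi\,d\mu_N=\frac1N\int_V\int_0^\infty\psi\bigl(H(\Phi_tp)/N\bigr)\,\varphi(\Phi_tp)\,dt\,dp .
\]
Along an orbit $dH/dt=\omega(X)$, and $H$ is bounded on $I$. For large $N$ we obtain three properties.
\begin{enumerate}
\item $\int\omega(X)\,d\mu_N=|V|$, by integrating in $t$.
\item $\int X\varphi\,d\mu_N=O(1/N)$ for each smooth $\varphi$ of compact support in $M$. This follows by integrating by parts in $t$ and using \eqref{wander} and \eqref{slab}.
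\item By \eqref{wander}, $\mu_N$ is at most a constant times
\[
\frac1N\sum_{0\le\nu(g)\le3N}(\text{area on the kite})\otimes\delta_{90+g}.
\]
\end{enumerate}
An element of $G$ with $\nu=1$ is an irrational rotation, so its multiples equidistribute. The measures displayed in 3 therefore converge to a multiple of Liouville measure. Hence a subsequence of $\mu_N$ converges, against continuous functions of compact support, to a measure with a bounded density $f$. By 2, $Xf=0$.

By 3, the set $\{r<\delta\}$ contributes $O(\delta)$ to $\int|\omega|\,d\mu_N$, uniformly in $N$. So 1 passes to the limit and gives
\[
\int_M f\,\omega(X)=|V|>0 .
\]
But $\omega(X)$ is linear in the velocity, so it has only the modes $\pm1$. The integral is zero by Proposition \ref{current}, a contradiction.
\end{proof}

\section{The Proof and What Is Missing}

\begin{proof}[Proof of the Theorem]
Proposition \ref{dep} gives (d). So suppose the triangle is not dependent. Then $z\ne90$, $y\ne45$ and $x\ne30$. If $z<90$, Fagnano's orthic triangle is a periodic path, which gives (a). If $z>90$, Proposition \ref{thin} gives (b). In case (c) we have $y<45$, and either $x+y\ge68.6$, or else $x<30$ and $x+y\ge67.7$. Proposition \ref{low} covers both.
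\end{proof}

Proposition \ref{dep} also removes one ingredient from the proof in \cite{TGMM}. Every unstable code used there lies on a line of dependent triangles. So none of those codes is needed, including the ones in the 1,446 triples that join neighbouring stable regions.

The full theorem also covers the obtuse triangles that are not dependent and satisfy
\[
45<y<67.5,\ \ z\le112.3\qquad\text{or}\qquad x>30,\ \ 111.4<z\le112.3 .
\]
\textbf{This paper does not prove the theorem on these two sets}, and there I know no substitute for the computations of \cite{schwartz} and \cite{TGMM}. The argument of Section 8 does not extend to them. For such triangles $G\cong\mathbb Z^2$, so about $N^2$ sheets lie within distance $N$ of the first, and the bound on the density in property 3 is lost.

\end{document}
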